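# Power-Law Tails of Invariant Correlations in Simplicial Gravity

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Exact results are derived for correlations at large fixed geodesic distance $r$ in four-dimensional Regge gravity. A Weyl transformation which is radial about a site changes all large distances from that site by the same amount $b$. As a consequence the smeared trace of the lattice field equations, a combination of volume, curvature and measure terms, has the correlation $b^2N''(r)/N(r)$, where $N$ is the density of pairs at distance $r$. This holds at all couplings, and excludes exponential decay in every infinite volume state with finite mean edge length in which the correlation is defined. With arbitrary finite cutoffs on the simplices, the correlation averaged over bins is asymptotic to $6b^2/r^2$. For the volume and curvature at a single site, with edge lengths confined to a narrow interval, we prove that the binned volume correlation is negative and the binned curvature correlation positive. These are the signs found numerically by Hamber. Both correlations decay as $1/r$, although the model has a mass gap.

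# 1 Introduction

In Regge's discretization of gravity [1] the dynamical variables are the edge lengths of a simplicial lattice. The separation of two sites is therefore itself a fluctuating quantity, and a physical two-point function has to be taken at fixed geodesic distance. Hamber [2] measured such functions in four dimensions. At large distance he found a negative volume correlation and a positive curvature correlation. Both were compatible with exponential decay in the smooth phase, and with a power law near the critical point. In later work [3] the exponential decay is supported by a strong coupling argument and serves to define the gravitational correlation length.

It is known that fixing the distance biases the geometry near the two points. De Bakker and Smit [4] observed this in dynamical triangulations. They used it to explain qualitatively the opposite signs of the two correlations in that model, and proposed subtracting a distance-dependent one-point function. Bialas [5] and Ambjørn, Bialas and Jurkiewicz [6] analyzed the effect in solvable models. For branched polymers and two-dimensional gravity, Ref. [6] shows that a local operator acts to leading order as a shift of the distance, which leaves a second derivative of the pair density in the connected correlation. This is the closest precursor of our work. In four dimensions the shift has remained an ansatz with a fitted coefficient; see [7] for a recent discussion of the subtraction problem.

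In continuum perturbation theory the curvature correlation is a contact term at tree level [8]. One-loop results exist for a scalar field at fixed geodesic distance [9], and for the curvature and volume at fixed separation in harmonic coordinates [10].

Here we prove three statements about the four-dimensional Regge model. The first is an identity for the trace of the field equations, in which the shift is known and there are no corrections. It holds for the action and measure of [2] at any couplings. The second is that the corresponding correlation cannot fall off faster than $6b^2/r^2$, where the constant 6 is sharp. The third concerns the volume and curvature operators of [2] separately, with the edge lengths restricted to a narrow interval. It establishes the two signs and shows that the decay is $1/r$ in a massive phase. No numerical simulations are used.

Sec. 2 specifies the model and its infinite volume states. In Sec. 3 we define the correlations and derive the identity. The large distance behavior is obtained in Sec. 4, and Sec. 5 discusses its meaning and the limits of what has been proved.

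# 2 Action and Measure

We use the standard simplicial subdivision of the hypercubic lattice. Let $\hat e_1,\dots,\hat e_4$ be the unit vectors of $\mathbb Z^4$, and let $\hat e_5=-\hat e_1-\dots-\hat e_4$. The 30 neighbors of a site $x$ are $x+\sum_{i\in J}\hat e_i$, with $J$ a proper nonempty subset of $\{1,\dots,5\}$. The simplices at $x$ correspond to chains of such subsets, so that there are 150 triangles and 120 four-simplices at each site. We write $|y|$ for the least number of steps from $0$ to $y$. The geodesic distance $d(x,y)$ is the length of the shortest path along edges, called $d_{rw}$ in [2].

The action is

$$I=\sum_h\left[\lambda V_h-k\,\delta_hA_h\right]+aQ,\qquad Q=\sum_h\delta_h^2A_h^2/V_h ,\tag{2.1}$$

where $A_h$ and $\delta_h$ are the area and deficit angle of the triangle $h$. The volumes $V_h$ and $V_e$ assigned to a triangle and an edge are barycentric: each is one tenth of the total volume of the four-simplices containing it. With the measure $\prod_eV_e^{2\sigma}dl_e^2$ of [2], the weight of a configuration is proportional to

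$$e^{-S}\prod_edl_e,\qquad S=I-\sum_e\log\left(l_eV_e^{2\sigma}\right).\tag{2.2}$$

Every four-simplex is required to be *admissible*, meaning Euclidean and nondegenerate. We also consider the model *with cutoffs*, in which admissibility further requires $l_{\min}<l_e<l_{\max}$ and $V_s>v_{\min}$. These three positive numbers are arbitrary, provided some equilateral simplex is admissible.

A *state* is a translation invariant probability distribution on admissible configurations of the infinite lattice, such that any finite set of edges has the distribution (2.2) when the others are held fixed. We call a state *regular* if $\bar l=\max_e\langle l_e\rangle$ is finite and the mean number of sites in each geodesic ball is finite. The first condition says that there is an average lattice spacing. The second is needed to define correlations at fixed distance. Nothing is assumed about the decay of correlations.

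With cutoffs, every state is regular, and states exist at all couplings by the usual entropy argument [11]. On a torus with $n_E$ edges one has $|S|\le Cn_E$, and a fixed neighborhood of an equilateral configuration is admissible. The probability density is therefore at most $e^{C'n_E}$. Relative entropy with respect to a product measure is superadditive, so the marginal on any fixed box has relative entropy bounded uniformly in the size of the torus. The marginal densities are then uniformly integrable, and a subsequence converges on all bounded local functions. The conditional distributions are local and pass to the limit.

We will need the growth of geodesic balls when $l_{\min}\le l_e\le l_{\max}$. The subadditive ergodic theorem [12] gives the almost sure limit $\nu(y)=\lim_n d(0,ny)/n$. This limit is unchanged by translating the configuration, since a translation alters $d(0,ny)$ by a bounded amount. The triangle inequality and the bounds $l_{\min}|y|\le d(0,y)\le l_{\max}|y|$ then give the shape theorem: $\nu$ is a norm, and $d(0,y)=\nu(y)+o(|y|)$.

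Let $\Omega$ be the volume of the unit ball of $\nu$. For a bounded local operator $w_y$ with spatial average $\bar w$, the ergodic theorem now yields

$$r^{-4}\sum_yw_y\,\psi\big(d(0,y)/r\big)\ \longrightarrow\ 4\,\Omega\,\bar w\int_0^\infty\psi(t)\,t^3dt .\tag{2.3}$$

Here $\psi$ is the indicator of a bounded interval, or a continuous function of compact support. The convergence is almost sure and bounded. In an ergodic state $\Omega$ and $\bar w$ are constants.

# 3 Invariant Correlations

The volume and curvature operators in Eqs. (3.10) and (3.8) of [2] are

$$V_x=\sum_{h\ni x}V_h,\qquad R_x=\sum_{h\ni x}\delta_hA_h .\tag{3.1}$$

For two local operators and $r>0$ put

$$N_{OP}(r)=\sum_y\big\langle O_0\,P_y\,\delta(d(0,y)-r)\big\rangle .\tag{3.2}$$

For bounded operators in a regular state this is a locally integrable function. Indeed, balls are finite, so $d(0,y)$ is the length of one of countably many paths, and each path length has a probability density. The connected correlation with the ordinary subtraction is

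$$G_O(r)=\frac{N_{OO}(r)}{N_{11}(r)}-\langle O\rangle^2 .\tag{3.3}$$

A *bin* is a smooth function $\phi\ge0$, not identically zero, with compact support in $(0,\infty)$. A superscript $\phi$ will mean that the delta function in (3.2) is replaced by $\phi(d(0,y)/r)$ throughout. Thus $G_O^\phi(r)$ is a weighted mean of $G_O$ over distances comparable to $r$.

The idea behind the identity is simple. Rescale lengths by a factor $1+\eta f(d(x,z))$ which depends only on the distance from $x$. Geodesics leaving $x$ remain geodesics, and those which pass beyond the support of $f$ all become longer by $\eta\int f$. We now construct a lattice transformation with exactly this property.

Fix a smooth profile $f$ on $[0,\infty)$ which vanishes beyond a radius $\rho$, and suppose that

$$b=\int_0^\infty f(s)\,ds\ne0 .$$

Let $K_x$ and $K_x^+$ be the parts of the lattice within $n$ and $n+2$ steps of $x$. Let $d_x(z)$ be the distance from $x$ to $z$ along paths in $K_x$. For each edge $e=zz'$ of $K_x$ define

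$$\omega_e=\int_0^1f\big((1-t)\,d_x(z)+t\,d_x(z')\big)\,dt,\qquad X_x=\sum_e\omega_e\,l_e\frac{\partial}{\partial l_e},\tag{3.4}$$

with $\omega_e=0$ on all other edges. The variation of the action and measure under $X_x$ is

$$T_x=X_xS-\operatorname{div}X_x=4\lambda\,\mathcal V_x-k\,\mathcal R_x+a\,X_xQ-\mathcal M_x ,\tag{3.5}$$

where

$$\mathcal V_x=\sum_s\omega_sV_s,\qquad\mathcal R_x=2\sum_h\omega_h\delta_hA_h,\qquad\mathcal M_x=\sum_e\Big[2\omega_e+l_e\frac{\partial\omega_e}{\partial l_e}+2\sigma X_x\log V_e\Big].\tag{3.6}$$

We have used the Schläfli identity $\sum_hA_h\,d\delta_h=0$, and set $\omega_s=\frac14X_x\log V_s$ and $\omega_h=\frac12X_x\log A_h$. By homogeneity, each of these is a linear combination of the $\omega_e$ on that simplex, with coefficients summing to one.

Thus $\mathcal V_x$ and $\mathcal R_x$ are lattice forms of $\int\sqrt g\,f$ and $\int\sqrt g\,fR$. They are smeared over a geodesic ball, as proposed in [3]. The term $X_xQ$ involves only differences of $\omega$, because $Q$ is scale invariant, and $\mathcal M_x$ comes from the measure. If $\omega_e=1$ on a whole torus, (3.5) reduces to $4\lambda\sum V_h-2k\sum\delta_hA_h-(2+8\sigma)n_E$, whose vanishing mean is the known global sum rule [3].

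A local rescaling can violate the triangle inequalities, so surface terms must be kept. We do this with a *regulator* $w_x$, the translate to $x$ of a Lipschitz function of the edge lengths in $K_0^+$ with values in $[0,1]$. Its support must be a compact subset of the open set on which

1. all four-simplices of $K_x^+$ are admissible, and
2. $d_x(z)>\rho$ for every site $z$ exactly $n$ steps from $x$.

In a regular state the probability of this open set tends to one as $n\to\infty$. One can therefore take $w_x=1$ except on an event of arbitrarily small probability. The regulated operator is

$$\Theta_x=w_xT_x-X_xw_x .\tag{3.7}$$

It is bounded, depends only on the edges of $K_x^+$, and equals $T_x$ almost everywhere on the set $w_x=1$.

We count pairs of sites with the same weights, $N=N_{ww}$, and define

$$G_T=\frac{N_{\Theta\Theta}}{N},\qquad G_T^c=\frac{N_{\Theta\Theta}}{N}-\Big(\frac{N_{\Theta w}}{N}\Big)^2 .\tag{3.8}$$

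Since $\langle\Theta\rangle$ will be seen to vanish, $G_T$ corresponds to the ordinary subtraction. The function $G_T^c$ corresponds to the distance-dependent subtraction of [4]. Finally let $r_*=2(n+2)\Lambda$, where $\Lambda$ is the largest edge length in the support of $w$.

**Result 1.** *Take any $\lambda,k,a,\sigma$, with or without cutoffs. In any regular state, and on any torus which is large enough to contain $K_0^+$ and has a finite partition function, one has for $r>r_*$*

$$N_{\Theta w}=-b\,N',\qquad N_{\Theta\Theta}=b^2N'' .\tag{3.9}$$

*Consequently, wherever $N>0$,*

$$G_T(r)=b^2\,\frac{N''(r)}{N(r)},\qquad G_T^c(r)=b^2\,\frac{d^2}{dr^2}\log N(r).\tag{3.10}$$

To prove this, we first show that for $y$ outside $K_x$, and almost everywhere on the support of $w_x$,

$$X_x\,d(x,y)=b .\tag{3.11}$$

As a function of the edge lengths in $K_x$, the distance is a minimum of finitely many affine functions. Where it is differentiable, $\partial d/\partial l_e$ is one on a shortest path and zero elsewhere.

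Let $x=z_0,z_1,\dots$ be a shortest path, and let $z_j$ be its first site $n$ steps from $x$. Up to $z_j$ the path lies in $K_x$, so there $d_x(z_i)=d(x,z_i)$. For $i\le j$ the edge $e=z_{i-1}z_i$ has length $d(x,z_i)-d(x,z_{i-1})$, and (3.4) gives

$$\omega_el_e=\int_{d(x,z_{i-1})}^{d(x,z_i)}f(s)\,ds .$$

These terms add up to $b$, because $d(x,z_j)>\rho$. Both ends of every later edge are farther than $\rho$ from $x$, so $\omega_e=0$ there. This proves (3.11).

Next, hold fixed all edges outside $K_x$. Let $F$ be bounded, and uniformly Lipschitz in the edges of $K_x$. The vector field $e^{-S}w_xFX_x$ is Lipschitz and has compact support inside the admissible region. Its divergence integrates to zero, which says that

$$\langle\Theta_xF\rangle=\langle w_x\,X_xF\rangle .\tag{3.12}$$

In particular $\Theta_x$ has mean zero, and it is uncorrelated with every operator that does not involve the edges of $K_x$.

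Now let $\chi$ be a smooth function with compact support in $(r_*,\infty)$, and write $d=d(x,y)$. If $K_x^+$ and $K_y^+$ are disjoint, then $\Theta_y$ and $w_y$ do not depend on the edges of $K_x$, and the same holds with $x$ and $y$ exchanged. Applying (3.11) and (3.12) at $x$, and then at $y$, we obtain

$$\langle\Theta_xw_y\,\chi(d)\rangle=b\,\langle w_xw_y\,\chi'(d)\rangle,$$

$$\langle\Theta_x\Theta_y\,\chi(d)\rangle=b\,\langle w_x\Theta_y\,\chi'(d)\rangle=b^2\langle w_xw_y\,\chi''(d)\rangle .\tag{3.13}$$

If the two regions meet, then $d\le r_*$ on the common support of $w_x$ and $w_y$, and all these averages vanish.

Summing over $y$ gives (3.9) in the sense of distributions. The sums converge absolutely because the operators are bounded and balls have finite mean size. Since $N_{\Theta\Theta}$ is locally integrable, $N$ has an absolutely continuous first derivative, and (3.9) holds almost everywhere. This completes the proof. Only the locality and smoothness of $S$ were used, so other local measures are covered as well.

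# 4 Results

The identity relates the decay of the correlation to the growth of the geodesic ball,

$$M(r)=\sum_y\big\langle w_0w_y\,1\{d(0,y)\le r\}\big\rangle .$$

Upper and lower limits of unbinned correlations are understood up to sets of $r$ of measure zero.

**Result 2.** *Consider any regular state, at any couplings, and a regulator with $\langle w\rangle\ge3/4$.*

*(a) One has*

$$\limsup_{r\to\infty}\ r^2G_T(r)\ \ge\ 6b^2 .\tag{4.1}$$

*If $N>0$ at large $r$ and $M$ grows more slowly than any exponential, then also $\liminf r^2G_T^c(r)\le-3b^2$.*

*(b) If the state has fractal dimension $D$, in the sense that $M(r)/r^D$ has a finite positive limit, then for every bin*

$$r^2G_T^\phi\to(D-1)(D-2)\,b^2\mu_2,\qquad r^2G_T^{c,\phi}\to(D-1)\,b^2\big[(D-2)\mu_2-(D-1)\mu_1^2\big],\tag{4.2}$$

*where $\mu_j=\int\phi\,t^{D-1-j}dt\big/\int\phi\,t^{D-1}dt$.*

*(c) With cutoffs, however wide, every state has $D=4$.*

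As the bin shrinks to the point $t=1$, the factors $\mu_j$ tend to one. For $D=4$ the two tails are then $6b^2/r^2$ and $-3b^2/r^2$, whatever the couplings.

The proof starts from a lower bound on $M$. Following a path with $|y|$ steps shows that $\langle d(0,y)\rangle\le\bar l\,|y|$. Markov's inequality gives

$$\big\langle w_0w_y\,1\{d\le r\}\big\rangle\ \ge\ 1-2\big(1-\langle w\rangle\big)-\bar l\,|y|/r\ \ge\ \tfrac14$$

whenever $|y|\le r/(4\bar l)$. Hence for large $r$

$$M(r)\ge c\,r^4,\qquad c>0 .\tag{4.3}$$

Suppose that (4.1) fails. Then $N''\le\kappa N/r^2$ almost everywhere beyond some $r_0$, with $0<\kappa<6$. This includes the set $N=0$, on which $N''$ vanishes almost everywhere. Write $\kappa=q(q-1)$ with $1<q<3$. The function $W=r^qN'-qr^{q-1}N$ satisfies

$$W'=r^q\big(N''-\kappa N/r^2\big)\le0 .$$

Therefore $(N/r^q)'=Wr^{-2q}\le W(r_0)\,r^{-2q}$. The right side is integrable, so $N=O(r^q)$ and $M=O(r^{q+1})$. This contradicts (4.3).

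If the second claim in (a) fails, then $\log N-\kappa\log r$ is convex at large $r$ for some $0<\kappa<3$. A positive slope at any point would force $N$ to grow exponentially. The function is thus nonincreasing, so $N=O(r^\kappa)$, again contradicting (4.3).

For (b), take $\chi(s)=\phi(s/r)$ in (3.13). The rescaled measure $r^{-D}dM(rt)$ converges to a multiple of $t^{D-1}dt$, and hence

$$r\,\frac{N^\phi_{\Theta w}}{N^\phi}\to b\,\frac{\int\phi'\,t^{D-1}dt}{\int\phi\,t^{D-1}dt},\qquad r^2\,\frac{N^\phi_{\Theta\Theta}}{N^\phi}\to b^2\,\frac{\int\phi''\,t^{D-1}dt}{\int\phi\,t^{D-1}dt}.$$

Integration by parts gives (4.2). For (c), Eq. (2.3) gives $M(r)/r^4\to\langle\Omega\,\bar w^2\rangle>0$. This proves Result 2.

The identity also constrains other operators. Let $O$ be a local operator, such as $V$ or $R$, whose correlations exist in a regular state where the mean number of sites in a ball grows at most polynomially. By (3.12), the operators $O+c\,\Theta$ all have the same mean and the same correlation between distant lattice sites. Nevertheless *the correlation $G_{O+c\Theta}$ can decay exponentially for at most two values of $c$.*

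To see this, note that $G_{O+c\Theta}$ is a quadratic polynomial in $c$ with leading coefficient $b^2N''/N_{11}$. Exponential decay for three values would make this coefficient decay exponentially. Then $N''$ would be integrable and $M=O(r^2)$, contrary to (4.3).

We now turn to $V_x$ and $R_x$ themselves. Here we need control of the state, which we obtain by confining the edge lengths. In suitable units write

$$l_e=1+\epsilon u_e,\qquad|u_e|\le1,\tag{4.4}$$

and multiply (2.2) by $\prod_ep(u_e)$, where $p$ is smooth, even and strictly positive on $[-1,1]$. A constant $p$ simply restricts the measure of [2] to the interval (4.4). Define

$$\tau(u)=\frac1{p(u)}\int_u^1v\,p(v)\,dv\ \ge0 .$$

Let $t_-$ and $t_+$ be the means of the smallest and largest values of $\tau$ among 30 independent variables with density proportional to $p$. For a bin put

$$J_0=\int\phi\,t^3dt,\qquad J_\pm=\int\max(\pm\phi',0)\,t^3dt .$$

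For $O=V$ or $R$, let $O^*$ be the value of $O_0$ on the equilateral lattice. Let $g_-$ and $g_+$ be the smallest and largest values there of $g_e=\partial O_0/\partial l_e$, among the 30 edges at the origin. We show below that, with $\theta=\arccos\frac14$,

| $O$ | $O^*$ | $g_-$ | $g_+$ |
|---|---|---|---|
| $V$ | $3\sqrt5/4$ | $3\sqrt5/100$ | $3\sqrt5/50$ |
| $R$ | $15\sqrt3\,(5\pi-12\theta)=-2.84\ldots$ | $2.02\ldots$ | $2.82\ldots$ |

**Result 3.** *Fix any $\lambda,k,a,\sigma$ and $p$, and let $O=V$ or $R$. There is a constant $C$ such that the following holds for all sufficiently small $\epsilon$.*

*(a) There is a unique state. It is massive, in the sense that $|\langle O_0O_y\rangle-\langle O\rangle^2|\le Ce^{-|y|}$.*

*(b) Put $m_\pm=g_\pm t_\pm\pm C\epsilon$. For every bin, as $r\to\infty$,*

$$\frac{m_-J_--m_+J_+}{J_0}-o(1)\ \le\ -\frac{r\,G_O^\phi(r)}{2\epsilon^2O^*}\ \le\ \frac{m_+J_--m_-J_+}{J_0}+o(1).\tag{4.5}$$

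*(c) In particular, let $J_-/J_+>2t_+/t_-$, and take $\epsilon$ small enough, depending also on $\phi$. Then there are positive constants $c_1,c_2$ such that for all large $r$*

$$-\frac{c_2}{r}\le G_V^\phi(r)\le-\frac{c_1}{r},\qquad\frac{c_1}{r}\le G_R^\phi(r)\le\frac{c_2}{r}.\tag{4.6}$$

For a bin which smooths the interval $[1,s]$, the ratio $J_-/J_+$ is close to $s^3$. If $p$ is constant, then $\tau=(1-u^2)/2$, $t_-=1/32$ and $t_+<1/2$, so $s=4$ suffices. If $p=e^{-\beta u^2/2}$, then $\beta\tau=1-e^{-\beta(1-u^2)/2}$ and $t_+/t_-\to1$ for large $\beta$, so $s=4/3$ suffices. Because $G_O^\phi$ is a weighted mean of $G_O$, neither unbinned correlation can be $o(1/r)$, for any $p$.

The proof has three steps.

*Step 1: the equilateral lattice.* An edge at the origin with $|J|=j$ lies in $n_4=j!\,(5-j)!$ four-simplices and $n_2=2^j+2^{5-j}-4$ triangles. Thus $(n_4,n_2)$ is $(24,14)$ or $(12,8)$.

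One has $V_0=\frac35\sum_{s\ni0}V_s$. The unit simplex has volume $\sqrt5/96$, and by symmetry and homogeneity its derivative with respect to one edge is $\sqrt5/240$. This gives $V^*=3\sqrt5/4$ and $g_e=n_4\sqrt5/400$.

Each four-simplex at the origin has six triangles through the origin, of area $\sqrt3/4$ and dihedral angle $\theta$. Hence $R^*=\frac{\sqrt3}4(300\pi-720\,\theta)$. This is negative because $\cos(5\pi/12)>\frac14$.

To differentiate the angles, label the vertices of a simplex $0,\dots,4$. Let $\Gamma_{ij}$ be the Gram matrix of the gradients of its barycentric coordinates $\xi_i$. The dihedral angle at the triangle opposite the edge $ij$ satisfies $\cos\theta_{ij}=-\Gamma_{ij}/\sqrt{\Gamma_{ii}\Gamma_{jj}}$. In the unit simplex $\Gamma_{ii}=\frac85$, and $\Gamma_{ij}=-\frac25$ for $i\ne j$. The metric is $-\sum_{i<j}l_{ij}^2\,d\xi_i\,d\xi_j$, so at that point $\partial\Gamma_{ij}/\partial l_{01}=\Gamma_{i0}\Gamma_{j1}+\Gamma_{i1}\Gamma_{j0}$. It follows that

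$$\frac{\partial\theta_{01}}{\partial l_{01}}=\frac6{\sqrt{15}},\qquad\frac{\partial\theta_{12}}{\partial l_{01}}=-\frac3{2\sqrt{15}},\qquad\frac{\partial\theta_{23}}{\partial l_{01}}=\frac1{\sqrt{15}} .$$

Of the six triangles through vertex $0$, three are of the second kind and three of the third. The derivatives of their angles sum to $-3/(2\sqrt{15})$.

The $n_2$ triangles containing the edge have $\partial A_h/\partial l_e=\sqrt3/6$, and their deficit angles sum to $2\pi n_2-3n_4\theta$. Altogether

$$\frac{\partial R_0}{\partial l_e}=\frac{\sqrt3}6\,(2\pi n_2-3n_4\theta)+\frac{3n_4}{8\sqrt5}.\tag{4.7}$$

This equals $2.02\ldots$ for $(24,14)$ and $2.82\ldots$ for $(12,8)$, which completes the table. For both operators $0<g_-\le g_+\le2g_-$.

*Step 2: a representation of covariances.* We work on a large torus, with constants independent of its size and of $\epsilon$. From now on $\partial_e=\partial/\partial u_e$. For small $\epsilon$ all simplices are admissible, and

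$$|\partial_eS|\le C\epsilon,\qquad|\partial_e\partial_{e'}S|\le C\epsilon^2 .$$

The second derivative vanishes unless $e$ and $e'$ are within a fixed number of steps.

Changing one variable thus changes the conditional distribution of another by $O(\epsilon^2)$ in total variation, and only for boundedly many pairs at each edge. Dobrushin's theorem [11] states that if these influences on each variable sum to less than a fixed number below one, the state is unique. It is then ergodic and is the limit of the torus measures.

The next estimate adapts Dobrushin's contraction argument. Let $[F]_e$ be the Lipschitz constant of $F$ in $u_e$. Put $\|F\|=\sum_e\exp(|e|)\,[F]_e$, where $|e|$ is the number of steps from the origin to $e$. We claim that for every Lipschitz $P$ there are functions $Y_e$ such that, for all Lipschitz $F$,

$$\langle PF\rangle-\langle P\rangle\langle F\rangle=\sum_e\langle Y_e\,\partial_eF\rangle,\qquad\sum_e\exp(|e|)\sup|Y_e|\le C\|P\| .\tag{4.8}$$

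Let $E_e$ denote the average over $u_e$ with the other variables fixed. Then $[E_eF]_e=0$, and for $e'\ne e$

$$\partial_{e'}E_eF=E_e\partial_{e'}F-\operatorname{Cov}_e(F,\partial_{e'}S).$$

The last term is at most $C\epsilon^2[F]_e$, and it vanishes unless $e'$ is near $e$. For small $\epsilon$ the operator $\Pi=n_E^{-1}\sum_eE_e$ therefore satisfies

$$\|\Pi F\|\le\Big(1-\frac1{2n_E}\Big)\|F\| .$$

It also preserves means. Hence the series $U=n_E^{-1}\sum_{j\ge0}\Pi^j(P-\langle P\rangle)$ converges, and

$$\|U\|\le2\|P\|,\qquad\sum_e(U-E_eU)=P-\langle P\rangle .$$

Let $\pi_e$ be the conditional density of $u_e$, which is bounded above and away from zero. Set

$$Y_e=\frac1{\pi_e(u_e)}\int_{u_e}^1(U-E_eU)\,\pi_e\,du_e' .$$

This vanishes at $u_e=\pm1$ and is bounded by $C[U]_e$. An integration by parts in each $u_e$ proves (4.8). Taking $P=O_0$ and $F=O_y$ proves part (a).

To find the leading term for $P=O_0$ we use Stein's integration by parts [13]. Since $(\tau p)'=-up$ and $\tau(\pm1)=0$,

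$$\big\langle\big(u_e+\tau(u_e)\,\partial_eS\big)F\big\rangle=\big\langle\tau(u_e)\,\partial_eF\big\rangle .$$

Apply (4.8) to the remainder

$$P=O_0-\epsilon\sum_eg_e\big(u_e+\tau(u_e)\,\partial_eS\big),$$

where the sum includes every edge on which $O_0$ depends. This function is local, and Taylor's theorem gives $\|P\|\le C\epsilon^2$. We conclude that

$$\big\langle(O_0-\langle O\rangle)F\big\rangle=\sum_e\big\langle\big(\epsilon\,g_e\tau(u_e)+Y_e\big)\,\partial_eF\big\rangle,\qquad\sum_e\sup|Y_e|\le C\epsilon^2 .\tag{4.9}$$

*Step 3: the tail.* Translation invariance and the symmetry of $d$ give

$$N_{11}^\phi\,G_O^\phi=\sum_y\big\langle(O_0-\langle O\rangle)\,(O_y+\langle O\rangle)\,\phi(d/r)\big\rangle,\qquad d=d(0,y).$$

Use (4.9) with $F=(O_y+\langle O\rangle)\,\phi(d/r)$. The terms in which $\partial_e$ acts on $O_y$ sum to a quantity bounded uniformly in $r$, since each edge affects boundedly many $O_y$.

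In the other terms, $\partial_ed$ equals $\epsilon$ on the shortest path and zero elsewhere. Now $O_0$ depends only on edges whose ends are the origin or its neighbors. For $\epsilon<\frac13$ any two edges are together longer than any single edge. A shortest path therefore cannot visit a neighbor of the origin after its first step, and only its first edge $e_1$ can have $g_e\ne0$. Since $O_y+\langle O\rangle=2O^*+O(\epsilon)$, we obtain

$$N_{11}^\phi\,G_O^\phi=\frac{2\epsilon^2O^*}{r}\sum_y\big\langle\zeta_y\,\phi'(d/r)\big\rangle+O(1),\qquad\big|\zeta_y-g_{e_1}\tau(u_{e_1})\big|\le C\epsilon .\tag{4.10}$$

We do not need to know which edge is $e_1$. For every $y$,

$$g_-\min_{e\ni0}\tau(u_e)-C\epsilon\ \le\ \zeta_y\ \le\ g_+\max_{e\ni0}\tau(u_e)+C\epsilon .\tag{4.11}$$

Insert these bounds separately in the positive and negative parts of $\phi'$. At fixed $r$ all resulting quantities are local and continuous, so the inequalities pass to the infinite lattice.

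Now divide by $N_{11}^\phi$ and let $r\to\infty$. By (2.3) with $w=1$, the three sums over $y$, divided by $r^4$, converge boundedly to the constants $4\Omega J_\pm$ and $4\Omega J_0$. The bounds (4.11) may therefore be replaced by their means. The joint density of the 30 variables at the origin differs from the product density by a factor $1+O(\epsilon)$, so these means are $g_\pm t_\pm+O(\epsilon)$. This proves (4.5).

Under the hypothesis of (c), the lower bound in (4.5) is positive for small $\epsilon$, because $g_+\le2g_-$. The signs in (4.6) then follow from $V^*>0$ and $R^*<0$. This completes the proof of Result 3.

The two signs have a simple origin. Lengthening an edge at a site increases both its volume and its curvature. It also moves the site away from the rest of the lattice, so that fewer sites lie at a given distance from it. Pairs at distance $r$ thus sample values of both operators which are below average by an amount of order $1/r$. In (3.3) this deficit is multiplied by the mean, which is positive for the volume and negative for the curvature. This is a quantitative form of the bias described in [4].

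# 5 Conclusions

We have obtained an exact expression for an invariant correlation in four-dimensional simplicial gravity, valid at all couplings. For the trace of the field equations it rules out exponential decay in every regular state. The tail is fixed by the smearing profile and the fractal dimension alone. For a narrow interval of edge lengths we have also proved the negative volume correlation and positive curvature correlation reported in [2], and shown that both decay as $1/r$.

These results change what can be inferred from such correlations. Result 3 includes the case $\lambda=k=a=\sigma=0$, in which the edge lengths are independent. The opposite signs therefore do not by themselves indicate a graviton and a conformal mode, and a power law does not by itself indicate a critical point. Likewise, exponential decay between lattice sites does not imply exponential decay at fixed geodesic distance, a step which the strong coupling argument of [3] requires.

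We add one formal remark, which is not part of what has been proved. For the Einstein action, with $k=1/(8\pi G)$ and the measure and regulator terms discarded, Result 2 would give $6(8\pi Gb)^2/r^2$ for the correlation of $\int\sqrt g\,fR$. This is of the same order in $G$ as the one-loop result $768\,G^2/(\pi^2r^8)$ for the local curvature in harmonic coordinates [10], but of much longer range. It suggests that the two notions of separation must be distinguished when lattice data are compared with the effective theory.

Several questions remain open. Without cutoffs we have not proved that a regular state exists, so in that case Result 2 presupposes the infinite volume limit; with cutoffs it is unconditional. The operator $\Theta$ contains measure and regulator terms, and its correlation does not determine those of $V$ and $R$ separately. Result 3 does treat them separately, but it requires small $\epsilon$ and bins of width proportional to $r$. It does not reach the critical point, nor does it give the behavior of $V$ and $R$ after the subtraction of [4]. How much of the signal measured in [2] is due to the tails found here can only be decided numerically.

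# References

[1] T. Regge, Nuovo Cimento 19 (1961) 558.

[2] H. W. Hamber, *Invariant correlations in simplicial gravity*, Phys. Rev. D50 (1994) 3932, hep-th/9311024.

[3] H. W. Hamber, *Scaling exponents for lattice quantum gravity in four dimensions*, arXiv:1506.07795.

[4] B. V. de Bakker and J. Smit, *Two-point functions in 4D dynamical triangulation*, hep-lat/9503004.

[5] P. Bialas, *Correlations in fluctuating geometries*, hep-lat/9608029.

[6] J. Ambjørn, P. Bialas and J. Jurkiewicz, *Connected correlators in quantum gravity*, hep-lat/9812015.

[7] J. van der Duin and R. Loll, *Curvature correlators in nonperturbative 2D Lorentzian quantum gravity*, arXiv:2404.17556.

[8] G. Modanese, Phys. Lett. B288 (1992) 69.

[9] M. B. Fröb, *One-loop quantum gravitational corrections to the scalar two-point function at fixed geodesic distance*, arXiv:1706.01891.

[10] J. Laiho and K. Ratliff, *Euclidean correlation functions in quantum gravity*, arXiv:2510.11888; see also arXiv:2612.02695.

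[11] R. L. Dobrushin, Theory Probab. Appl. 13 (1968) 197; H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, 1988), Chaps. 8 and 15.

[12] J. F. C. Kingman, J. Roy. Statist. Soc. B30 (1968) 499; for the shape theorem with stationary weights, D. Boivin, Probab. Theory Relat. Fields 86 (1990) 491.

[13] C. Stein, *Approximate Computation of Expectations* (Institute of Mathematical Statistics, 1986).
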